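\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem*{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ol}[1]{\overline{#1}}

\title{A short proof of the rainbow Dirac theorem\\ for strongly edge-colored graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An edge coloring is strong if its color classes are induced matchings, and a subgraph is rainbow if it repeats no color. Ding, Hu and Jiang showed that, for large $n$, a strongly edge-colored graph with $n$ vertices and minimum degree at least $\frac n2$ has a rainbow Hamilton cycle unless it belongs to an explicit exceptional family. Their proof depends on robust expanders, the rainbow blow-up lemma, the lopsided local lemma and the induced matching theorem of Ruzsa and Szemer\'edi. We give a short proof of the full result that uses only the last of these tools. The main step is a deterministic exchange argument.
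\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops or multiple edges. A graph with colored edges is \textit{properly edge-colored} if the edges of each color form a matching, and \textit{strongly edge-colored} if they form an induced matching. It is \textit{$k$-bounded} if no color is used more than $k$ times, and \textit{rainbow} if no color is used twice. We write $\cC_F$ for the set of colors used on a graph or an edge set $F$.

Dirac \cite{dirac} proved that a graph on $n\ge3$ vertices with minimum degree at least $\frac n2$ has a Hamilton cycle. It is natural to ask for which colorings the cycle can be chosen rainbow. A proper coloring is not enough, even in a complete graph, as Maamoun and Meyniel \cite{MM} showed. On the other hand, Coulson and Perarnau \cite{CP} proved that a $\mu n$-bounded coloring is enough when $\mu$ is small and $n$ is large. For strong colorings, Cheng, Sun, Tan and Wang \cite{CSTW} found a rainbow Hamilton cycle under the condition $\delta(G)\ge\frac{2n}{3}$, and predicted the exact threshold.

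\begin{conj}[Cheng, Sun, Tan and Wang, \cite{CSTW}]\label{conj}
Minimum degree at least $\frac{n+1}{2}$ forces a rainbow Hamilton cycle in a strongly edge-colored graph on $n$ vertices.
\end{conj}

Ding, Hu and Jiang \cite{DHJ} settled this for large $n$, in a stronger form that also describes what happens at minimum degree $\frac n2$.

\begin{theorem}[Ding, Hu and Jiang, \cite{DHJ}]\label{main}
Let $n$ be sufficiently large, and let $G$ be a strongly edge-colored graph on $n$ vertices with $\delta(G)\ge\frac n2$. Then one of the following holds.
\begin{enumerate}[label=\rm(\roman*),leftmargin=2.5em]
\item\label{out1} $G$ has a rainbow Hamilton cycle.
\item\label{out2} There is a partition $V(G)=V_1\cup V_2$ with $k:=|V_2|-|V_1|\ge0$ for which $G[V_2]$ is $\frac k2$-regular and has exactly $k-1$ colors.
\end{enumerate}
\end{theorem}

In case \ref{out2}, the vertices of $V_2$ have degree at most $|V_1|+\frac k2=\frac n2$, so Conjecture~\ref{conj} follows for large $n$. As observed in \cite{DHJ}, adding a universal vertex whose edges get distinct new colors then shows that $\delta(G)\ge\frac n2$ forces a rainbow Hamilton path, and hence a rainbow perfect matching if $n$ is even.

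The proof in \cite{DHJ} uses the induced matching theorem \cite{RS} to pass to a $\mu n$-bounded subgraph. It then splits into three cases by a classification from \cite{CKLOT}, and treats them with eight results quoted from \cite{CP}. Among these are a theorem on robust expanders, which rests on the rainbow blow-up lemma of Glock and Joos \cite{GJ}, and a switching lemma, which rests on the lopsided local lemma.

In this paper, we prove Theorem~\ref{main} from the induced matching theorem alone. There are three simplifications.
\begin{itemize}[leftmargin=2em]
\item We prove a switching lemma (Lemma~\ref{switch}) by an extremal choice. It allows cycles to use non-edges of $G$, so no Hamilton cycle of $G$ has to be found beforehand.
\item A direct count shows that if switchings are scarce, then some half of the vertices is nearly independent or nearly disconnected from the other half (Lemma~\ref{nonext}). This replaces the classification, robust expanders and the blow-up lemma. One further count then supplies the switchings in both extremal situations at once.
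\item The rainbow matching that decides between \ref{out1} and \ref{out2} is found greedily (Lemma~\ref{matching}).
\end{itemize}

Several ideas come from earlier work. Applying the induced matching theorem to this problem is the idea of \cite{DHJ}. Counting three-edge switchings, and fixing a rainbow matching of atypical edges in the extremal cases, are ideas of \cite{CP}, and the statement of Lemma~\ref{switch} is modeled on \cite[Theorem~3.5]{CP}. Our switchings consist of two rotations in the sense of P\'osa \cite{posa}. Rotations were combined with an extremal case analysis of Dirac graphs by Krivelevich, Lee and Sudakov \cite{KLS}.

\medskip
\noindent\textbf{Notations.} For $X\subseteq V(G)$, let $\ol X=V(G)\setminus X$ and $d(v,X)=|N(v)\cap X|$. Neighborhoods and degrees without a subscript refer to $G$. For sets $X,Y\subseteq V(G)$, which may overlap, $e(X,Y)$ is the number of ordered pairs in $X\times Y$ that are adjacent in $G$. Cycles and matchings are identified with their edge sets. We write $\alpha\ll\beta$ to mean that $\alpha>0$ is sufficiently small in terms of $\beta$.

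\section{Preliminaries}

\subsection{Few colors cover few edges}

The following is the only result that we use without proof.

\begin{theorem}[Induced Matching Theorem, \cite{RS}]\label{IMT}
Let $1/n\ll\eta$. An $n$-vertex graph whose edge set is a union of at most $n$ induced matchings has at most $\eta n^2$ edges.
\end{theorem}

\begin{cor}\label{few}
Let $1/n\ll\eta$. In a strongly edge-colored $n$-vertex graph, any set of at most $3n$ colors appears on at most $\eta n^2$ edges.
\end{cor}

\begin{proof}
Split the colors into three groups of size at most $n$. Apply Theorem~\ref{IMT}, with $\eta/3$, to the spanning subgraph formed by each group.
\end{proof}

\subsection{A switching lemma}

A \textit{tour} of $G$ is a Hamilton cycle of the complete graph on $V(G)$. Its edges need not lie in $G$. Let $C$ be a tour, let $e\in C$, and name the ends of $e$ as $x$ and $y$ in an arbitrary but fixed way. Order the vertices along the path $C-e$ from $x$ to $y$, and let $v^-$ and $v^+$ be the predecessor and successor of $v$.

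Take vertices $u$ and $w\notin\{u^-,u\}$, neither of which is among the first two or the last two vertices. Put $w^*=w^-$ if $w<u$, and $w^*=w^+$ if $w>u$. The \textit{switching} $(u,w)$ \textit{at} $e$ replaces $C$ by
\[
C'=\bigl(C\setminus\{xy,\ u^-u,\ ww^*\}\bigr)\cup\{xu,\ yw,\ u^-w^*\}.
\]
This is again a tour. Indeed, exchanging $u^-u$ for $xu$ turns $C-e$ into a spanning path from $u^-$ to $y$, on which $w^*$ comes right after $w$. Exchanging $ww^*$ for $yw$ then gives a spanning path from $u^-$ to $w^*$. None of the three added edges lies in $C$, and we call the switching \textit{admissible} if all three lie in $G$. The ordered pair $(u^-,w^*)$ determines $(u,w)$, so any pair of vertices is the \textit{closing edge} $u^-w^*$ of at most two switchings at $e$.

\begin{lemma}\label{switch}
Let $1/n\ll\beta\le1$. Let $G$ be a strongly edge-colored $n$-vertex graph, let $Z\subseteq E(G)$ be rainbow with $|Z|\le\beta n/10$, and let $\cT$ be a nonempty family of tours containing $Z$. Suppose that for all $C\in\cT$ and $e\in C\setminus Z$, at least $\beta n^2$ admissible switchings at $e$ produce a tour in $\cT$. Then $G$ has a rainbow Hamilton cycle.
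\end{lemma}

\begin{proof}
Put $\eps=\beta/10$, and let $S$ be any set of at most $3n$ colors. By Corollary~\ref{few}, at most $\eps^2n^2$ edges have a color in $S$. Call a vertex \textit{$S$-heavy} if it lies on more than $4\eps n$ of these edges. There are at most $\eps n/2$ such vertices. Call an admissible switching \textit{$S$-fresh} if it produces a tour in $\cT$ and its added edges have three distinct colors outside $S$.

\begin{claim}
If $C\in\cT$ and $e\in C\setminus Z$ has no $S$-heavy end, then there is an $S$-fresh switching at $e$.
\end{claim}

Among the admissible switchings $(u,w)$ at $e=xy$, at most $8\eps n^2$ have a color of $S$ on $xu$ or $yw$, and at most $2\eps^2n^2$ have one on the closing edge. Since the coloring is proper, for each $u$ at most two choices of $w$ give $yw$ or $u^-w^*$ the color of $xu$. Likewise, for each $w$ at most two choices of $u$ give $u^-w^*$ the color of $yw$. As $8\eps n^2+2\eps^2n^2+4n<\beta n^2$, the claim follows.

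\medskip
Now consider pairs $(C,F)$, where $C\in\cT$ and $F$ is a rainbow set with $Z\subseteq F\subseteq C\cap E(G)$. Choose one with $|F|$ maximum. We are done if $F=C$, so suppose that there is an edge $xy\in C\setminus F$. Let $R$ be the set of colors appearing at $x$ or $y$ in $G$. Among all pairs with $|F|$ maximum and with this fixed edge $xy$ in $C\setminus F$, choose one that minimizes $|\cC_F\cap R|$.

A $\cC_F$-fresh switching gives a new pair $(C',F')$, where $F'$ consists of $F\cap C'$ and the three added edges. By the maximality of $|F|$, such a switching must delete three edges of $F$. Thus $|F'|=|F|$ and $xy\in C'\setminus F'$.

In particular, there is no $\cC_F$-fresh switching at $xy$. By the claim, $x$ or $y$ is $\cC_F$-heavy, so more than $4\eps n$ edges of $F$ have a color in $R$. Let $S=\cC_F\cup R$, which has at most $3n$ elements. At most $\eps n$ edges of $C$ lie in $Z$, and at most $\eps n$ have an $S$-heavy end. Hence the claim gives an $S$-fresh switching at some edge of $F$ whose color is in $R$. This switching removes a color of $R$ from $F$ and adds none, contradicting the minimality of $|\cC_F\cap R|$.
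\end{proof}

\section{Proof of Theorem \ref{main}}

Throughout this section, $G$ is a strongly edge-colored $n$-vertex graph with $\delta(G)\ge n/2$. We call $G$ \textit{$\gamma$-extremal} if there are sets $A\subseteq V(G)$ and $B\in\{A,\ol A\}$ with $|A|=\lceil n/2\rceil$ and $e(A,B)\le\gamma n^2$. We treat non-extremal graphs in Lemma~\ref{nonext} and extremal graphs in Lemma~\ref{ext}. Applied with the same small constant $\gamma$, these two lemmas prove Theorem~\ref{main}.

\subsection{Non-extremal graphs}

Here we show that Lemma~\ref{switch} applies to the family of all tours, unless $G$ is extremal.

\begin{lemma}\label{nonext}
Let $1/n\ll\gamma\ll1$. If $G$ is not $\gamma$-extremal, then $G$ has a rainbow Hamilton cycle.
\end{lemma}

\begin{proof}
Suppose that $G$ has no rainbow Hamilton cycle, and put $\eta=\gamma/7$. By Lemma~\ref{switch} with $Z=\emptyset$, some tour $C$ has an edge $xy$ with fewer than $\eta^2n^2/2$ admissible switchings. Order the vertices along $C-xy$ as before. Let $A$ consist of the predecessors of $\lceil n/2\rceil$ neighbors of $x$, let $Y=N(y)$, and for $a\in A$ put
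\[
B_a=\{b<a: b^+\in Y\}\cup\{b>a: b^-\in Y\}.
\]
Then $|B_a|\ge|Y|-1\ge n/2-1$. If $a\in A$ and $b\in N(a)\cap B_a$, then $(a,b)=(u^-,w^*)$ for an admissible switching $(u,w)$, except possibly when $a$ or $b$ is among the first three or last three vertices, or $a$ and $b$ are at distance at most two on the path. These exceptions account for at most $17n$ pairs, so
\[
\sigma:=\sum_{a\in A}|N(a)\cap B_a|\le\eta^2n^2/2+17n\le\eta^2n^2.
\]

As $|N(a)|+|B_a|\ge n-1$, at most $2|N(a)\cap B_a|+1$ vertices lie in both or in neither of $N(a)$ and $B_a$. Call a pair $a<b$ in $A$ \textit{good} if $b$ lies in exactly one of $N(a)$ and $B_a$, and $a$ lies in exactly one of $N(b)$ and $B_b$. Otherwise call it \textit{bad}. There are at most $2\sigma+n\le3\eta^2n^2$ bad pairs, and every good pair $a<b$ satisfies
\begin{equation}\label{equiv}
a^+\in Y\iff ab\notin E(G)\iff b^-\in Y.
\end{equation}

So adjacency in a good pair is determined by either of its vertices alone. We deduce that $G[A]$ is almost empty or almost complete. One of the first $\lceil\eta n\rceil$ vertices of $A$, say $a_0$, is the smaller vertex of at most $3\eta n$ bad pairs. By \eqref{equiv}, all but at most $4\eta n+1$ vertices $b\in A$ satisfy $b^-\in Y\iff a_0^+\in Y$. By \eqref{equiv} again, the good pairs among these vertices are either all edges or all non-edges. The remaining ordered pairs in $A\times A$ number at most
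\[
2(4\eta n+1)|A|+6\eta^2n^2+n\le6\eta n^2.
\]
Therefore $e(A,A)\le6\eta n^2$ or $e(A,A)\ge|A|^2-6\eta n^2$. In the latter case, summing the inequality $d(a)\le n-|B_a|+|N(a)\cap B_a|$ over $A$ gives
\[
e(A,\ol A)=\sum_{a\in A}d(a)-e(A,A)\le|A|(|A|+1)+\sigma-e(A,A)\le7\eta n^2.
\]
In both cases $G$ is $\gamma$-extremal.
\end{proof}

\subsection{Extremal graphs}

It remains to prove the following.

\begin{lemma}\label{ext}
Let $1/n\ll\gamma\ll1$. If $G$ is $\gamma$-extremal, then \ref{out1} or \ref{out2} of Theorem~\ref{main} holds.
\end{lemma}

We first move a few vertices so that every vertex has many neighbors on the appropriate side. This standard step does not involve the colors; compare \cite[Lemmas~5.3 and~6.3]{CP}.

\begin{lemma}\label{partition}
Let $1/n\ll\gamma\ll\eps\ll1$, and let $G$ be $\gamma$-extremal. Then there are a partition $V(G)=V_1\cup V_2$ with $0\le|V_2|-|V_1|\le\eps n$, and a graph $K$ that is either the complete bipartite graph between $V_1$ and $V_2$ or the union of the complete graphs on $V_1$ and $V_2$, such that
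\begin{enumerate}[label=\rm(\textbf{A\arabic*})]
\item\label{A1} at most $\eps n^2$ edges of $K$ are missing from $G$;
\item\label{A2} $\delta(G\cap K)\ge n/25$;
\item\label{A3} if $K$ is bipartite and $|V_2|-|V_1|\ge2$, then $\Delta(G[V_2])\le n/19$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ and $B$ witness that $G$ is $\gamma$-extremal. Since $\delta(G)\ge n/2$, each of $\ol B\times A$ and $B\times\ol A$ contains at most $e(A,B)+n\le2\gamma n^2$ nonadjacent pairs. Consider the disjoint sets
\[
P=\{v: d(v,A)<n/20\}\qquad\text{and}\qquad Q=\{v: d(v,\ol A)<n/20\}.
\]
Counting adjacent pairs in $B\times A$ gives $|B\setminus P|\le20\gamma n$, and counting nonadjacent pairs in $\ol B\times A$ gives $|P\setminus B|\le5\gamma n$.

Choose a partition $\{V_1,V_2\}=\{U,\ol U\}$, labeled so that $|V_1|\le|V_2|$, that is as balanced as possible subject to $P\subseteq U$ and $Q\subseteq\ol U$. If $|V_2|-|V_1|\ge2$, then no vertex of $V_2$ is free to move, so
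\begin{equation}\label{stuck}
V_2=U=P\qquad\text{or}\qquad V_2=\ol U=Q.
\end{equation}
In particular, we always have $U=P$ or $|U|\le(n+1)/2$, and hence $|U\setminus P|\le20\gamma n+1$. Thus $D=U\mathbin{\triangle}B$ has at most $50\gamma n$ vertices, and $|V_2|-|V_1|\le2|D|+1\le\eps n$.

Put $W=U$ if $B=A$, and $W=\ol U$ if $B=\ol A$, so that $W\mathbin{\triangle}A=D$. Let $K$ join all pairs of distinct vertices in $\ol U\times W$ and in $U\times\ol W$. This is the complete bipartite graph when $B=A$, and the union of two complete graphs when $B=\ol A$.

An edge of $K$ that avoids $D$ is a pair in $\ol B\times A$ or $B\times\ol A$. So at most $|D|n+4\gamma n^2$ edges of $K$ are missing from $G$, which gives \ref{A1}. Since $\ol U$ avoids $P$ and $U$ avoids $Q$, every vertex has degree at least $n/20-|D|$ in $G\cap K$, which gives \ref{A2}. Finally, under the hypotheses of \ref{A3} we have $W=U$, and \eqref{stuck} yields $\Delta(G[V_2])\le n/20+|D|\le n/19$.
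\end{proof}

Next we need a rainbow matching to make up for the difference between the two sides. If $uv$ is an edge of a strongly edge-colored graph $H$, then the edges meeting $\{u,v\}$ have distinct colors. Hence
\begin{equation}\label{degsum}
d_H(u)+d_H(v)\le|\cC_H|+1\qquad\text{for every }uv\in E(H).
\end{equation}
The next lemma is a version, with explicit constants, of the matching lemma in \cite{DHJ}. The way in which its proof combines \eqref{degsum} with the Cauchy--Schwarz inequality appears in work of Fox, Huang and Sudakov \cite[Section~3]{FHS}.

\begin{lemma}\label{matching}
Let $k\ge1$ be an integer, and let $H$ be a strongly edge-colored $m$-vertex graph with $\delta(H)\ge k/2$ and $\Delta(H)+k\le m/8$. If $|\cC_H|\ge k$, then $H$ has a rainbow matching of size $k$.
\end{lemma}

\begin{proof}
Call a color \textit{large} if it appears on at least $2k$ edges, and \textit{small} otherwise. Let $t$ be the number of large colors. A matching with fewer than $k$ edges can be extended by an edge of any given large color. So we may assume that $t<k$, and it suffices to find a rainbow matching of size $k-t$ in the small colors.

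Let $L$ be the spanning subgraph formed by the large colors, and let $\ell=|E(L)|$. By the Cauchy--Schwarz inequality and \eqref{degsum} applied to $L$,
\[
\frac{4\ell^2}{m}\le\sum_v d_L(v)^2=\sum_{uv\in E(L)}\bigl(d_L(u)+d_L(v)\bigr)\le(t+1)\ell.
\]
Thus $\ell\le(t+1)m/4$. As $|E(H)|\ge km/4$, at least $(k-t-1)m/4$ edges have a small color.

Let $M$ be a maximal rainbow matching in the small colors. It is nonempty, since $|\cC_H|\ge k>t$. Every edge of a small color shares a vertex or its color with an edge of $M$, and each edge of $M$ accounts for fewer than $2\Delta(H)+2k\le m/4$ edges in this way. Hence $|M|>k-t-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ext}]
Choose $\eps$ with $\gamma\ll\eps\ll1$. Take $V_1$, $V_2$ and $K$ from Lemma~\ref{partition}, and put $k=|V_2|-|V_1|$. Assuming that \ref{out2} fails, we first find a rainbow matching $Z$ in $G$ with $|Z|\le\eps n$ for which the family
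\[
\cT=\{\text{tours }C: Z\subseteq C\subseteq E(K)\cup Z\}
\]
is nonempty.

\medskip
\noindent\textbf{Case 1.} $K$ is the complete bipartite graph.
\smallskip

The graph $H=G[V_2]$ has minimum degree at least $n/2-|V_1|=k/2$. If $|\cC_H|\le k-1$, then $H$ has no isolated vertex, and \eqref{degsum} forces $H$ to be $\frac k2$-regular with exactly $k-1$ colors. This is \ref{out2}, so we have $|\cC_H|\ge k$. Then $H$ has a rainbow matching $Z$ of size $k$. This is trivial if $k\le1$, and otherwise it follows from Lemma~\ref{matching}, because \ref{A3} gives $\Delta(H)+k\le n/16\le|V_2|/8$. The edges of $Z$ and the other vertices of $V_2$ form $|V_2|-k=|V_1|$ disjoint paths. Alternating these paths with the vertices of $V_1$ gives a tour in $\cT$.

\medskip
\noindent\textbf{Case 2.} $K$ is the union of two complete graphs.
\smallskip

We choose two edges between the parts as in \cite{DHJ}. The \textit{cross-degree} of a vertex is its number of neighbors in the other part, which is at least $n/2-|V_i|+1$ for a vertex of $V_i$. If $k>0$, let $pq$ be any edge of $G[V_1]$. Both of its ends have cross-degree at least $2$. If $k=0$, all cross-degrees are positive, and we let $p$ have maximum cross-degree and $q$ be a neighbor of $p$ in its own part. These choices are possible by \ref{A2}. In either case $p$ and $q$ have distinct neighbors $p'$ and $q'$, respectively, in the other part. This is clear if $p$ has cross-degree at least $2$, and otherwise the edges between the parts form a perfect matching. Since $pq\in E(G)$, the matching $Z=\{pp',qq'\}$ is rainbow. Adding a spanning path in each clique of $K$ extends $Z$ to a tour in $\cT$.

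\medskip
We now count switchings in both cases together. Let $C\in\cT$ and $xy\in C\setminus Z$. By \ref{A2}, there are at least $(n/25-2|Z|-6)^2\ge n^2/900$ switchings $(u,w)$ at $xy$ with $xu,yw\in E(G\cap K)$ and $u,w\notin V(Z)$. Such a switching deletes no edge of $Z$, so
\[
u^-\,u\,x\,y\,w\,w^*
\]
is a path with five edges in $K$. For either form of $K$, the ends of a path of odd length are adjacent. Thus $u^-w^*\in E(K)$, and the new tour lies in $\cT$. By \ref{A1}, the closing edge is missing from $G$ for at most $2\eps n^2$ of these switchings, so at least $n^2/1000$ of them are admissible. Lemma~\ref{switch} with $\beta=1/1000$ now gives a rainbow Hamilton cycle.
\end{proof}

\section{Concluding remarks}

The proof of Lemma~\ref{switch} uses only two properties of the coloring: it is proper, and any $3n$ colors cover at most $\beta^2n^2/100$ edges. Lemmas~\ref{switch} and~\ref{nonext} therefore hold for every proper coloring in which any $3n$ colors cover sufficiently few edges. Apart from Corollary~\ref{few}, the fact that the color classes are induced is needed only to choose $Z$.

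The value of $n$ from which our proof works is governed by Theorem~\ref{IMT}, applied with an absolute constant, and is very large. To our knowledge, it remains open whether Conjecture~\ref{conj} holds for every $n$.

\begin{thebibliography}{99}

\bibitem{CSTW} Y. Cheng, Q. Sun, T. S. Tan and G. Wang, Rainbow Hamiltonian cycles in strongly edge-colored graphs, \textit{Discrete Math.} 342 (2019), 1186--1190.

\bibitem{CP} M. Coulson and G. Perarnau, A rainbow Dirac's theorem, \textit{SIAM J. Discrete Math.} 34 (2020), 1670--1692.

\bibitem{CKLOT} B. Csaba, D. K\"uhn, A. Lo, D. Osthus and A. Treglown, Proof of the 1-factorization and Hamilton decomposition conjectures, \textit{Mem. Amer. Math. Soc.} 244 (2016), no.~1154.

\bibitem{DHJ} L. Ding, X. Hu and S. Jiang, Rainbow spanning structures in strongly edge-colored graphs, arXiv:2601.16084, 2026.

\bibitem{dirac} G. A. Dirac, Some theorems on abstract graphs, \textit{Proc. London Math. Soc.} (3) 2 (1952), 69--81.

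\bibitem{FHS} J. Fox, H. Huang and B. Sudakov, On graphs decomposable into induced matchings of linear sizes, \textit{Bull. Lond. Math. Soc.} 49 (2017), 45--57.

\bibitem{GJ} S. Glock and F. Joos, A rainbow blow-up lemma, \textit{Random Structures Algorithms} 56 (2020), 1031--1069.

\bibitem{KLS} M. Krivelevich, C. Lee and B. Sudakov, Robust Hamiltonicity of Dirac graphs, \textit{Trans. Amer. Math. Soc.} 366 (2014), 3095--3130.

\bibitem{MM} M. Maamoun and H. Meyniel, On a problem of G. Hahn about coloured Hamiltonian paths in $K_{2^t}$, \textit{Discrete Math.} 51 (1984), 213--214.

\bibitem{posa} L. P\'osa, Hamiltonian circuits in random graphs, \textit{Discrete Math.} 14 (1976), 359--364.

\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi, Triple systems with no six points carrying three triangles, in \textit{Combinatorics (Keszthely, 1976), Vol.~II}, Colloq. Math. Soc. J\'anos Bolyai 18, North-Holland, 1978, 939--945.

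\end{thebibliography}

\end{document}
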